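\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}

\title[Total Cut Complexes of Chordal Graphs]{Total Cut Complexes of Chordal Graphs:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Fr\"oberg (1990) in the form given by Eagon and Reiner (1998), Bayer et al.\ (2022) showed that a graph is chordal exactly when all of its total cut complexes are vertex decomposable. We give a short proof from the definitions. Weight each vertex by the number of connected sets that avoid its closed neighborhood. In a chordal graph, the facets then obey the matroid exchange axiom whenever the outgoing vertex is heaviest. The proof does not use Fr\"oberg's theorem or Dirac's theorem on simplicial vertices, and it yields the latter as a corollary.
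\end{abstract}

\maketitle

\section{Introduction}

The structure of a graph can often be read from a simplicial complex built on its vertices. A basic instance comes from Fr\"oberg's theorem \cite{Froberg}: the ideal generated by the non-edges of a graph $G$ has a linear resolution exactly when $G$ is chordal. Eagon and Reiner \cite[Proposition~8]{ER} showed that this is also equivalent to vertex decomposability of the complex whose facets are the complements of the non-edges.

Replacing non-edges by independent sets of size $k$ gives the \emph{total $k$-cut complex} $\Delta_k^t(G)$ of Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.3]{BDJRSX}}]\label{thm:main}
A graph $G$ is chordal if and only if $\Delta_k^t(G)$ is vertex decomposable for every $k\ge 1$.
\end{theorem}

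The proof in \cite{BDJRSX} is a double induction on $k$ and the number of vertices. It expresses the link and deletion of a simplicial vertex through total cut complexes of a smaller graph. It quotes the closure of vertex decomposability under links and joins from \cite{PB}, and both the case $k=2$ and the converse from \cite{ER}.

The forward implication was proved earlier, in algebraic language, by Moradi \cite[Theorems~2.2 and~3.3]{Moradi}, whose argument is the shortest previous one we know. She splits the dual ideal at a simplicial vertex, inducts over induced subgraphs for all $k$ at once, and returns to complexes by the duality theorem \cite[Theorem~2.3]{MK}. Benedetti and Pavelka \cite{BP} have recently extended the equivalence for $k=2$ in another direction, from graphs to complexes of higher dimension.

Both \cite{BDJRSX} and \cite{Moradi} start from Dirac's theorem \cite{Dirac} that a nonempty chordal graph has a simplicial vertex. That theorem carries much of the difficulty, being essentially the case $k=2$ of the forward implication (see the end of Section~\ref{sec:chordal}). We replace it by a direct count, which needs neither induction nor separators. Let $c(v)$ be the number of connected sets that contain neither $v$ nor a neighbor of $v$. For a chordal graph the argument has three steps, each one paragraph long.
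\begin{enumerate}
\item Of two nonadjacent neighbors of $v$, at least one has a larger value of $c$ than $v$ (Lemma~\ref{lem:count}).
\item Hence the facets of $\Delta_k^t(G)$ satisfy an exchange condition (Proposition~\ref{prop:exchange}).
\item That condition implies vertex decomposability (Proposition~\ref{prop:criterion}).
\end{enumerate}
The graph $G$ and the integer $k$ stay fixed throughout these steps. We never have to recognize a link or deletion in terms of another graph, so no joins, stars or ideals appear, and the only induction is on the number of facets. A fourth paragraph proves the converse. No outside result is used.

As far as we know, Lemma~\ref{lem:count} and Proposition~\ref{prop:exchange} are new. The third step and the converse are known statements, which we prove in full. Earlier ideas are credited next to each step.

\section{Definitions}

Graphs are finite and simple. We write $F-v$ for $F\setminus\{v\}$ and $F+w$ for $F\cup\{w\}$.

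\begin{df}
Let $G=(V,E)$ be a graph and $A\subseteq V$. The set $A$ is \emph{independent} if it contains no edge, and is a \emph{vertex cover} if it meets every edge. It is \emph{connected} if it is nonempty and induces a connected subgraph. It \emph{touches} a vertex $v$ if it contains $v$ or a neighbor of $v$.

The graph $G$ is \emph{chordal} if it has no induced cycle of length at least $4$. A vertex is \emph{simplicial} if its neighbors are pairwise adjacent.
\end{df}

A \emph{simplicial complex} $\Delta$ on a finite set $V$ is a family of subsets of $V$, its \emph{faces}, closed under taking subsets. Its maximal faces are its \emph{facets}, and it is \emph{pure} if they all have the same size. A \emph{vertex} of $\Delta$ is an element of some face. The \emph{link} and \emph{deletion} of a vertex $v$ are
\[
\lk_\Delta v=\{\sigma-v : v\in\sigma\in\Delta\},
\qquad
\del_\Delta v=\{\sigma\in\Delta : v\notin\sigma\}.
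\]

\begin{df}[\cite{BDJRSX}]
For $k\ge1$, the \emph{total $k$-cut complex} $\Delta_k^t(G)$ has one facet $V\setminus S$ for each independent set $S$ of size $k$. Thus it is pure, and its facets are the vertex covers with $|V|-k$ elements.
\end{df}

\begin{df}[\cite{PB}]\label{def:vd}
A pure complex $\Delta$ is \emph{vertex decomposable} if it has at most one facet, or if it has a vertex $v$ for which
\begin{enumerate}
\item $\del_\Delta v$ is pure, with facets of the same size as those of $\Delta$, and
\item $\lk_\Delta v$ and $\del_\Delta v$ are vertex decomposable.
\end{enumerate}
\end{df}

As in \cite{BDJRSX}, this counts the void complex, which has no faces, as vertex decomposable.

\section{General properties}

We begin with a weak form of the basis exchange axiom for matroids.

\begin{df}\label{def:exchange}
Let $\Delta$ be a pure complex on $V$ and let $c\colon V\to\mathbb{R}$. We say that $\Delta$ has the \emph{$c$-exchange property} if the following holds for all facets $F,F'$ and all $v\in F\setminus F'$:
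\begin{quote}
if $c(v)\ge c(u)$ for every $u\in F'\setminus F$, then $F-v+w$ is a facet for some $w\in F'\setminus F$.
\end{quote}
\end{df}

For constant $c$ this is the matroid axiom, and the next proposition is then due to Provan and Billera \cite[Theorem~3.2.1]{PB}. For injective $c$ it is, up to conventions, the quasi-exchange axiom of Samper \cite{Samper}. The proposition also follows from known results on the closely related weakly polymatroidal ideals of Kokubo and Hibi \cite{KH}; see \cite[Theorem~2.5]{Mohammadi} and \cite[Theorem~3.1]{LW}.

\begin{prop}\label{prop:criterion}
A pure complex $\Delta$ with the $c$-exchange property is vertex decomposable.
\end{prop}

\begin{proof}
We induct on the number of facets, which we may assume is at least two. Among the vertices lying in some facets but not in all, choose $v$ with $c(v)$ largest, and fix a facet $F'$ omitting $v$. For each facet $F$ containing $v$, the exchange property applies to $F$, $F'$ and $v$, and puts $F-v$ inside a facet omitting $v$. So the facets of $\del_\Delta v$ are the facets of $\Delta$ that omit $v$. The facets of $\lk_\Delta v$ are the remaining ones, with $v$ removed. Both complexes have fewer facets than $\Delta$. Both inherit the $c$-exchange property, since an exchange between two facets containing $v$, or between two facets omitting $v$, produces a facet of the same kind. By induction both are vertex decomposable, and hence so is $\Delta$.
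\end{proof}

\section{Chordal graphs}\label{sec:chordal}

We obtain Theorem~\ref{thm:main} from a lemma and two propositions. From now on, for a vertex $v$ of $G=(V,E)$, let
\[
c(v)=\text{the number of connected sets of $G$ that do not touch $v$}.
\]

\begin{lemma}\label{lem:count}
Let $G$ be chordal, and let $x$ and $y$ be distinct nonadjacent neighbors of $v$. Then $c(x)>c(v)$ or $c(y)>c(v)$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the family of connected sets that do not touch $v$; none of them contains $x$ or $y$. No $A\in\mathcal{A}$ touches both $x$ and $y$, for then $v$ and a shortest $x$--$y$ path with interior in $A$ would form an induced cycle of length at least $4$. Suppose that $p$ members of $\mathcal{A}$ touch $x$ and $q$ members touch $y$. By symmetry, assume $p\le q$. The following connected sets are distinct and do not touch $x$:
\begin{itemize}
\item the $c(v)-p$ members of $\mathcal{A}$ that do not touch $x$;
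\item the $q$ sets $A+y$, where $A\in\mathcal{A}$ touches $y$;
\item the set $\{y\}$.
\end{itemize}
Therefore $c(x)\ge c(v)-p+q+1>c(v)$.
\end{proof}

The lemma has two precursors. The idea of enlarging a connected set that fails to touch some vertex comes from a well-known inductive proof of Dirac's theorem, which takes a maximal such set; compare \cite{CRS}. The count is analogous to one of Sz\'ekely and Wang \cite{SW}, who showed that in a tree the number of subtrees containing a vertex is strictly concave along paths.

The swap in the next proof is the one made at a simplicial vertex in \cite[Theorem~2.2]{Moradi} and \cite[Lemma~3.5]{BDJRSX}. The lemma makes it available for every pair of facets of the original complex.

\begin{prop}\label{prop:exchange}
If $G$ is chordal and $k\ge1$, then $\Delta_k^t(G)$ has the $c$-exchange property.
\end{prop}

\begin{proof}
Let $F,F'$ be facets, and let $v\in F\setminus F'$ satisfy $c(v)\ge c(u)$ for all $u\in F'\setminus F$. Let $W$ be the set of neighbors of $v$ outside $F$. Since $F$ is a vertex cover, $W$ is independent. Since $F'$ is a vertex cover omitting $v$, we have $W\subseteq F'\setminus F$. Lemma~\ref{lem:count} now gives $|W|\le 1$. As $|F'|=|F|$, the set $F'\setminus F$ is nonempty, so it has an element $w$ with $W\subseteq\{w\}$. The only edges missed by $F-v$ join $v$ to $W$. Hence $F-v+w$ is a vertex cover of size $|F|$, that is, a facet.
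\end{proof}

The converse needs only $k=2$. The statement is part of \cite[Proposition~8]{ER} and is generalized in \cite{BP}; here is a direct argument.

\begin{prop}\label{prop:converse}
If $\Delta=\Delta_2^t(G)$ is vertex decomposable, then $G$ is chordal.
\end{prop}

\begin{proof}
We induct on $|V|$. If $\Delta$ has at most one facet, then $G$ has at most one non-edge and is chordal. Otherwise take $v$ as in Definition~\ref{def:vd}. If $v$ had distinct nonadjacent neighbors $x$ and $y$, then $V\setminus\{v,x,y\}$ would be a face of $\del_\Delta v$. By condition~(1), one of $V\setminus\{v,x\}$ and $V\setminus\{v,y\}$ would be a facet of $\Delta$, although $vx$ and $vy$ are edges. So $v$ is simplicial, and lies on no induced cycle of length at least $4$. The facets of $\lk_\Delta v$ are the complements in $V-v$ of the non-edges of $G-v$, so $\lk_\Delta v=\Delta_2^t(G-v)$. By condition~(2) and induction, $G-v$ is chordal. Hence $G$ is chordal.
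\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is chordal, then every $\Delta_k^t(G)$ is vertex decomposable by Propositions~\ref{prop:exchange} and~\ref{prop:criterion}. The converse is Proposition~\ref{prop:converse}.
\end{proof}

\begin{ex}
Let $G$ be the path with vertices $1,\dots,6$ in order. The values of $c$ are $10,6,4,4,6,10$, and the facets of $\Delta_3^t(G)$ are $135$, $235$, $245$ and $246$. Following the proof of Proposition~\ref{prop:criterion}, we may delete $1$, then $6$, then $3$. The three links are the simplices $35$, $24$ and $25$, and the simplex $245$ remains. The restriction on $c(v)$ in Definition~\ref{def:exchange} is needed: for $F=246$, $F'=135$ and $v=2$, none of $146$, $346$, $456$ is a facet.
\end{ex}

The count also recovers the theorem on which the earlier proofs rest, with an explicit formula for a perfect elimination ordering.

\begin{cor}[cf.\ Dirac \cite{Dirac}, Fulkerson--Gross \cite{FG}]
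List the vertices of a chordal graph in weakly decreasing order of $c$. Then the later neighbors of each vertex are pairwise adjacent. In particular, every vertex maximizing $c$ is simplicial.
\end{cor}

\begin{proof}
Two nonadjacent later neighbors would contradict Lemma~\ref{lem:count}.
\end{proof}

Any proof of Theorem~\ref{thm:main} has to supply or quote something as strong as Dirac's theorem. Indeed, when $G$ has at least two non-edges, the proof of Proposition~\ref{prop:converse} shows that the first vertex in any vertex decomposition of $\Delta_2^t(G)$ is simplicial. A reader who prefers to take a perfect elimination ordering $v_1,\dots,v_n$ for granted may use the weights $c(v_i)=-i$, for which the conclusion of Lemma~\ref{lem:count} holds by definition. The forward implication then consists of Propositions~\ref{prop:criterion} and~\ref{prop:exchange} alone.

\section{Further directions}

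Our three propositions show that $\Delta_2^t(G)$ is vertex decomposable exactly when it has the exchange property for some weights. For a single $k\ge3$, vertex decomposability no longer forces $G$ to be chordal: for instance, $\Delta_3^t(K_{2,3})$ is a simplex. We have not settled the following.

\begin{question}
Let $k\ge 3$. If $\Delta_k^t(G)$ is vertex decomposable, must it have the exchange property for some weighting of the vertices?
\end{question}

\end{document}
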